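\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\uA}{\underline{\mathfrak{A}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{A short construction of the Chern-Simons homology maps on the
moduli of flat connections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\cF/\cG$ be the space of flat connections on a principal bundle
$P\to M$, modulo a group of gauge transformations that acts freely on
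connections. Castrill\'on L\'opez and Ferreiro P\'erez proved that a
Chern-Simons character of order $2r$ induces canonical maps
$\chi^{k}\colon H_{2r-k-1}(M)\times H_{k}(\cF/\cG)\to\R/\Z$ for $k<r-1$, and a
map on $H_r(M)\times Z_{r-1}(\cF/\cG)$ for $k=r-1$. We deduce the whole theorem
from one vanishing lemma, proved by the pigeonhole principle. Only the
curvature and the naturality of the character are used. Equivariant
cohomology, transgression forms and fibre integration are not needed.
\end{abstract}

\section{Introduction}

Let $P\to M$ be a principal $G$-bundle, $\cA$ its space of connections,
$\cF\subset\cA$ the set of flat ones, and $\cG$ a group of gauge
transformations for which $\cA\to\cA/\cG$ is a principal $\cG$-bundle. A
connection $\fA$ on the latter bundle produces a connection $\uA$ on the bundle
$(P\times\cA)/\cG\to M\times\cA/\cG$ of Atiyah and Singer \cite{AS}. An
invariant polynomial $p$ of degree $r$ and a compatible integral class then
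give a Chern-Simons differential character $\chi_{\uA}$. The main theorem of
Castrill\'on L\'opez and Ferreiro P\'erez \cite[Section 4.2]{CF} concerns the
numbers $\chi^k(c,s)=\chi_{\uA}(c\times s)$, where $c$ is a cycle of $M$ and
$s$ is a $k$-cycle of $\cF/\cG$ with $k<r$. It states that they are independent
of $\fA$ and define maps
\begin{align*}
\chi^{k}&\colon H_{2r-k-1}(M)\times H_{k}(\cF/\cG)\to\R/\Z,\qquad k<r-1,\\
\chi^{r-1}&\colon H_{r}(M)\times Z_{r-1}(\cF/\cG)\to\R/\Z .
\end{align*}
The purpose of this article is to give a simpler proof of this theorem.

The proof in \cite{CF} has two stages. First, the curvature of $\chi_{\uA}$ is
expressed through equivariant characteristic forms, and some of its bigraded
components are shown to vanish over $\cF/\cG$. This gives the invariance under
homology. Second, the change of $\chi_{\uA}$ with $\fA$ is expressed by a
transgression form, the curvature along a segment of connections is computed,
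and the corresponding components of the transgression form are shown to vanish.
The closest earlier work is that of Dupont and Kamber \cite[Section 6]{DK} on
families of foliated bundles, which covers the case where $c$ is the
fundamental cycle of a closed manifold $M$. They use fibre integration in
Deligne cohomology, and their independence statement also requires a separate
stage, based on a variational formula. For $\cG=\{1\}$, related invariants were
constructed by Guruprasad and Kumar \cite{GK}, Iyer \cite{Iyer}, and Biswas and
Castrill\'on L\'opez \cite{BC}. Mata \cite{Mata} treats this case by fibre
integration over stratifolds.

Our argument runs as follows. Suppose that a connection is flat along the
fibres of a bundle $X\to B$, and that a $2r$-simplex of $X$ projects to $B$
with rank less than $r$. Then $r+1$ of its $2r$ directions are tangent to a
fibre. Any division of the directions into $r$ pairs puts two of these
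together, so the characteristic form vanishes on the simplex
(Lemma \ref{vanishing}). This replaces the first stage, and the curvature of
$\uA$ is never computed. The second stage disappears. If two such connections
agree along the fibres, we interpolate between them and regard the
interpolation parameter as \emph{one more fibre direction}. The resulting
connection is flat along the enlarged fibres, so the same lemma applies to it
(Proposition \ref{independence}). Thus the invariance in $c$, the invariance in
$s$ and the independence of $\fA$ are Lemma \ref{vanishing} applied to three
chains,
\[
u\times s,\qquad c\times t,\qquad [0,1]\times c\times s .
\]

The ingredients are classical. The count in Lemma \ref{vanishing} is the one
behind Bott's vanishing theorem \cite{Bott}. Versions of it appear in
\cite{CF,DK,GK,Iyer,Mata}, and Baird and Ramras \cite[Section 3]{BR} apply it
directly to arbitrary fibrewise flat connections. The model for the
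independence statement is the treatment of Bott connections in
\cite[Section 7]{CS}. Linear interpolation on a cylinder is the standard device
of Chern-Weil theory, and the same segment of connections is the one inserted
into the variational formulas of \cite{CF,DK}. Our rank condition is a relative
version of the familiar notion of a thin chain (compare \cite{BB}). Our
contribution is to observe that, once the count is stated for chains and the
interval is placed in the fibre, no other computation is required.

Throughout, smooth means $C^\infty$, and chains are smooth singular chains with
integer coefficients. If $B_0$ is a subset of a manifold $B$, then
$C_\bullet(B_0)$ is generated by the smooth simplices of $B$ with image in
$B_0$, and $Z_\bullet(B_0)$, $H_\bullet(B_0)$ are its cycles and its homology.
For $B_0=\cF/\cG$ these are the chains over which forms are integrated in
\cite{CF}. No regularity of $\cF/\cG$ is assumed.

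\section{Preliminaries}

\subsection{Differential characters}

We fix a Lie group $G$ with finitely many components, an invariant polynomial
$p$ of degree $r\geq1$ on its Lie algebra, and a class
$\Upsilon\in H^{2r}(\mathbf{B}G,\Z)$ whose real image is the Chern-Weil class
of $p$. By \cite[Theorem 2.2]{CS}, these data assign to each connection
$\omega$ on a principal $G$-bundle $Q\to X$, with curvature $F_\omega$, a
homomorphism $\chi_\omega\colon Z_{2r-1}(X)\to\R/\Z$, its Chern-Simons
character. It satisfies
\begin{align}
\chi_\omega(\partial K)&=\int_K p(F_\omega)\ \bmod\Z,
&&K\in C_{2r}(X),\label{curv}\\
\chi_{f^*\omega}(z)&=\chi_\omega(\underline{f}_*z),
&&z\in Z_{2r-1}(X'),\label{nat}
\end{align}
for every morphism of principal $G$-bundles $f\colon Q'\to Q$ covering
$\underline f\colon X'\to X$. We use no other property of $\chi_\omega$.

\begin{remark}
The statement of the theorem presupposes Chern-Simons characters over infinite
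dimensional manifolds. We work in the same setting as \cite{CF}, where the
construction above is used for Banach and Fr\'echet bases (see \cite{BB}, and
\cite{Mata} for a discussion of this point). The arguments of Section
\ref{fibrewise} are the same in finite and in infinite dimension.
\end{remark}

\subsection{Products of chains}

The product $\sigma\times\tau$ of an $i$-simplex and a $j$-simplex is defined
by the standard triangulation of $\Delta^i\times\Delta^j$. It is a signed sum
of simplices $(\sigma\circ\alpha,\tau\circ\beta)$, where
$\alpha\colon\Delta^{i+j}\to\Delta^i$ and $\beta\colon\Delta^{i+j}\to\Delta^j$
are affine. Its bilinear extension to chains satisfies
\begin{equation}
\partial(u\times z)=\partial u\times z+(-1)^{\dim u}\,u\times\partial z .
\label{leibniz}
\end{equation}

\section{Connections that are flat along fibres\label{fibrewise}}

Let $\pi\colon X\to B$ be a fibre bundle with fibres $X_b$, let $B_0\subset B$
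be any subset, and let $Q\to X$ be a principal $G$-bundle. We call a simplex
$\sigma$ of $X$ \emph{admissible} if $\pi\circ\sigma$ takes its values in $B_0$
and has rank less than $r$ at every point. A chain is admissible if all its
simplices are.

Composition with an affine map does not increase the rank. Hence the admissible
chains form a subcomplex, and we have two sources of examples:
\begin{enumerate}
\item[(a)] If $X=M\times B$, then $u\times s$ is admissible for every chain $u$
of $M$ and every $s\in C_j(B_0)$ with $j<r$.
\item[(b)] If $z$ is admissible for $X\to B$, then $[0,1]\times z$ is
admissible for the bundle $\R\times X\to B$, $(\lambda,x)\mapsto\pi(x)$.
\end{enumerate}

\begin{lemma}
\label{vanishing}Let $\omega$ be a connection on $Q$ whose restriction over
$X_b$ is flat for each $b\in B_0$. Then $\chi_\omega(\partial K)=0$ for every
admissible $2r$-chain $K$.
\end{lemma}

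\begin{proof}
By (\ref{curv}) it is enough to show that $\sigma^*p(F_\omega)=0$ for an
admissible $2r$-simplex $\sigma$. At a given point of $\Delta^{2r}$, choose a
tangent basis $e_1,\dots,e_{2r}$ whose first $r+1$ vectors lie in the kernel of
$d(\pi\circ\sigma)$, and put $v_i=d\sigma(e_i)$. The vectors
$v_1,\dots,v_{r+1}$ are tangent to a fibre $X_b$ with $b\in B_0$, so
$F_\omega(v_i,v_j)=0$ for $i,j\leq r+1$. Now $p(F_\omega)(v_1,\dots,v_{2r})$ is
a linear combination of terms
\[
p\bigl(F_\omega(v_{i_1},v_{j_1}),\dots,F_\omega(v_{i_r},v_{j_r})\bigr),
\]
in which the $r$ pairs $\{i_l,j_l\}$ partition $\{1,\dots,2r\}$. One of the
pairs contains two of the indices $1,\dots,r+1$, so every term is zero.
\end{proof}

\begin{proposition}
\label{independence}Let $\omega_0$, $\omega_1$ be connections on $Q$ whose
restrictions over $X_b$ are equal and flat for each $b\in B_0$. Then
$\chi_{\omega_0}(z)=\chi_{\omega_1}(z)$ for every admissible $(2r-1)$-cycle
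$z$.
\end{proposition}

\begin{proof}
On $\R\times Q\to\R\times X$ consider the connection
$\omega=(1-\lambda)\,\mathrm{pr}^*\omega_0+\lambda\,\mathrm{pr}^*\omega_1$,
where $\lambda$ is the coordinate of $\R$ and $\mathrm{pr}$ is the projection
to $Q$. For $b\in B_0$, its restriction over $\R\times X_b$ is the pull-back of
the common flat connection over $X_b$, and so it is flat. By (b), Lemma
\ref{vanishing} applies to the bundle $\R\times X\to B$ and the chain
$[0,1]\times z$. Together with (\ref{leibniz}) and (\ref{nat}) it gives
\[
0=\chi_\omega(\{1\}\times z)-\chi_\omega(\{0\}\times z)
=\chi_{\omega_1}(z)-\chi_{\omega_0}(z),
\]
as claimed.
\end{proof}

\section{The homology maps\label{maps}}

\subsection{The connection on the quotient bundle\label{quotient}}

Let $P\to M$ be a principal $G$-bundle. The group $\mathrm{Aut}P$ acts on $\cA$
by $\phi A=(\phi^{-1})^*A$. Let $\cG\subset\mathrm{Aut}P$ act freely, with
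$q\colon\cA\to\cA/\cG$ a principal $\cG$-bundle, as in \cite{CF}. We take
\[
Q=(P\times\cA)/\cG,\qquad X=(M\times\cA)/\cG,\qquad B=\cA/\cG,\qquad
B_0=\cF/\cG .
\]
Thus $Q$ and $X$ are the bundles over $B$ associated to $q$, with fibres $P$
and $M$, and $Q\to X$ is a principal $G$-bundle. If $\cG\subset\mathrm{Gau}P$,
then $X=M\times B$.

For $A\in\cA$, the map $j_A\colon P\to Q$, $j_A(y)=[y,A]$, identifies $P$ with
the part $Q_{[A]}$ of $Q$ over $X_{[A]}$. It carries $A$ to a connection on
$Q_{[A]}\to X_{[A]}$. This connection depends only on $[A]$, because
$j_{\phi A}\circ\phi=j_A$ and $\phi^*(\phi A)=A$.

A connection $\fA$ on $q$ gives the associated bundle $Q\to B$ a horizontal
distribution, which is $G$-invariant since $G$ commutes with $\cG$. We extend
the connection forms of the fibres $Q_{[A]}$ by zero on this distribution. The
result is a connection form $\uA$ on $Q\to X$, and by construction
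\begin{equation}
j_A^*\uA=A\qquad\text{for all }A\in\cA. \label{taut}
\end{equation}
This is the only property of $\uA$ that enters the proof.

To see that $\uA$ is the connection used in \cite{CF}, let
$(v,a)\in T_{(y,A)}(P\times\cA)$, put $\xi=\fA(a)\in\mathrm{Lie}\,\cG$, and
write
\[
(v,a)=(v-\xi_P,0)+(\xi_P,\xi_{\cA})+(0,a-\xi_{\cA}),
\]
where $\xi_P$, $\xi_{\cA}$ are the vector fields generated by $\xi$. The
projection $\bar q\colon P\times\cA\to Q$ kills the second summand and sends
the third to a horizontal vector. Hence $(\bar q^*\uA)(v,a)=A(v-\fA(a)_P)$,
which is the defining formula in \cite{CF}. It also shows that $\uA$ is smooth.

\subsection{Restriction to flat connections}

\begin{theorem}
\label{main}Let $p$, $\Upsilon$, $P$ and $\cG\subset\mathrm{Aut}P$ be as above.
\begin{enumerate}
\item[\textup{(i)}] The restriction of $\chi_{\uA}$ to the admissible cycles of
$X$ is independent of $\fA$, and it vanishes on boundaries of admissible
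chains.
\item[\textup{(ii)}] Let $\cG\subset\mathrm{Gau}P$ and $0\le k<r$. For
$c\in Z_{2r-k-1}(M)$ and $s\in Z_k(\cF/\cG)$, the number
$\chi^k(c,s)=\chi_{\uA}(c\times s)$ is independent of $\fA$. It defines
bilinear maps
\begin{align*}
\chi^{k}&\colon H_{2r-k-1}(M)\times H_{k}(\cF/\cG)\to\R/\Z,\qquad k<r-1,\\
\chi^{r-1}&\colon H_{r}(M)\times Z_{r-1}(\cF/\cG)\to\R/\Z .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{taut}), the restriction of $\uA$ over $X_{[A]}$ is the same for all
$\fA$, and it is flat when $A\in\cF$. So (i) follows from Proposition
\ref{independence} and Lemma \ref{vanishing}.

For (ii) we apply (i) to the chains in (a). The cycle $c\times s$ is
admissible, so $\chi^k(c,s)$ is independent of $\fA$. If $c=\partial u$, then
$c\times s=\partial(u\times s)$ with $u\times s$ admissible, so
$\chi^k(c,s)=0$. If $s=\partial t$ with $t\in C_{k+1}(\cF/\cG)$ and $k+1<r$,
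then $c\times s=\pm\partial(c\times t)$ with $c\times t$ admissible, so again
$\chi^k(c,s)=0$.
\end{proof}

\begin{remark}
The construction in \cite{CF} is carried out for $\cG\subset\mathrm{Gau}P$, but
the independence of $\fA$ is stated there for $\cG\subset\mathrm{Aut}P$. When
$\cG$ moves points of $M$, the space $X$ need not be a product, and $c\times s$
has to be replaced by a cycle of $X$ lying over the support of $s$. Part
\textup{(i)} covers every such cycle. Indeed, let $\sigma$ be a simplex lying
over the support of the $k$-cycle $s$. If $\pi\circ\sigma$ had rank greater
than $k$ somewhere, this would also happen at an interior point. Then $k+1$
suitable linear functionals in a chart of $B$ would map the image of
$\pi\circ\sigma$ to a subset of $\R^{k+1}$ with nonempty interior. This is
impossible, since they map the support of $s$ to a null set. So $\sigma$ is
admissible.
\end{remark}

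The comparison with the invariants of \cite{BC}, which in \cite{CF} takes a
further transgression computation, is another case of Proposition
\ref{independence}. Let $\mathbb{A}$ be the connection on
$P\times\cA\to M\times\cA$ given by $\mathbb{A}_{(y,A)}(v,a)=A(v)$.

\begin{proposition}
\label{comparison}Let $\cG\subset\mathrm{Gau}P$, $k<r$ and
$c\in Z_{2r-k-1}(M)$. If $\bar s\in Z_k(\cF)$ and $\bar s=\partial\bar t$ with
$\bar t\in C_{k+1}(\cA)$, then
\[
\chi^k(c,q_*\bar s)=(-1)^{k+1}\int_{c\times\bar t}p(F_{\mathbb{A}})\ \bmod\Z .
\]
\end{proposition}

\begin{proof}
By (\ref{taut}), both $\bar q^*\uA$ and $\mathbb{A}$ restrict to $A$ over
$M\times\{A\}$. We apply (\ref{nat}), and then Proposition \ref{independence}
for the bundle $M\times\cA\to\cA$ and the subset $\cF$, to obtain
\[
\chi^k(c,q_*\bar s)=\chi_{\bar q^*\uA}(c\times\bar s)
=\chi_{\mathbb{A}}(c\times\bar s).
\]
Since $c\times\bar s=(-1)^{k+1}\partial(c\times\bar t)$, the formula follows
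from (\ref{curv}).
\end{proof}

The sign comes from the convention (\ref{leibniz}); it is not displayed in
\cite{CF}.

\section{Particular cases}

\paragraph{Irreducible connections.}
Let $Z(G)$ be the center of $G$ and $\widetilde{\cA}$ the space of irreducible
connections. A variant of the construction in \cite[Section 6]{CF} uses the
principal bundle $\widetilde{\cA}\to\widetilde{\cA}/\widetilde{\cG}$ with group
$\widetilde{\cG}=\mathrm{Gau}P/Z(G)$. This group acts on
$\widetilde P=P/Z(G)$, a principal bundle with group $\widetilde G=G/Z(G)$.
Each $A\in\widetilde{\cA}$ induces, equivariantly, a connection $\widetilde A$
on $\widetilde P$, which is flat if $A$ is. The construction of Section
\ref{quotient}, applied to
$Q=(\widetilde P\times\widetilde{\cA})/\widetilde{\cG}$, gives
$j_A^*\uA=\widetilde A$ in place of (\ref{taut}). Hence, for a pair
$(p,\Upsilon)$ associated to $\widetilde G$, Theorem \ref{main} and its proof
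hold without change on the moduli space of irreducible flat connections.

\paragraph{The case $k=r-1$.}
The map $\chi^{r-1}$ does not descend to $H_{r-1}(\cF/\cG)$ in general. This is
observed in \cite{CF}, with an example for $r=2$. The following example works
for every $r$. Let $P$ be the trivial $U(1)$-bundle over $M=\R^r/\Z^r$, with
$p(\xi)=(i\xi/2\pi)^r$ and $\Upsilon=c_1^r$. If $\vartheta$ denotes the product
connection, then
\[
A_b=\vartheta-2\pi i\sum_{j=1}^r b_j\,dx_j,\qquad b\in\R^r,
\]
is a family of flat connections. The pull-back of $p(F_{\mathbb{A}})$ to
$M\times\R^r$ is $(\sum_j db_j\wedge dx_j)^r$. Let $\bar t\in C_r(\cF)$ be the
image of the triangulated cube $[0,\varepsilon]^r$. Proposition
\ref{comparison} gives
\[
\chi^{r-1}([M],\partial q_*\bar t\,)=\pm\, r!\,\varepsilon^r\ \bmod\Z,
\]
which is not zero for small $\varepsilon>0$.

\end{document}
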